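\documentclass{article}

\usepackage{mathrsfs}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\kk{\mathbb{K}}
\def\LL{\mathbb{L}}
\def\PP{\mathbb{P}}
\def\Sc{\mathscr{S}}
\def\Hc{\mathscr{H}}
\def\Pc{\mathscr{P}}
\def\Zc{\mathcal{Z}}
\def\Oc{\mathcal{O}}
\def\Proj{\mathrm{Proj}}
\def\sat{\mathrm{sat}}
\def\indeg{\mathrm{indeg}}
\def\pp{\mathfrak{p}}
\def\mm{\mathfrak{m}}
\def\uT{\underline{T}}

\title{Implicitization by Linear Syzygies:\\ A Short Proof via a Characteristic Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Bus\'e and Dohm which obtains the implicit equation of a surface parametrized in bidegree $(d,d)$ from the determinant of a complex of syzygies. We identify this determinant with the characteristic polynomial of one linear map, using neither local cohomology nor spectral sequences.
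\end{abstract}

\section{Introduction}

To implicitize a rational surface is to recover its equation from a parametrization. Sederberg and Chen \cite{SC95} proposed to do this with matrices built from the syzygies of the parametrization. For surfaces parametrized by $\PP^2$, Bus\'e and Jouanolou \cite{BJ03} and Bus\'e and Chardin \cite{BC05} showed that linear syzygies suffice, under conditions on the base points. They did so by computing the determinant of a graded part of the approximation complex of \cite{HSV}. Bus\'e and Dohm \cite[Theorem 2]{BD07} proved the corresponding theorem for $\PP^1\times\PP^1$ in bidegree $(d,d)$.

\medskip

Their proof has four steps. The complex is shown to be acyclic by means of proper sequences and canonical modules. The local cohomology of the symmetric algebra is bounded by comparing two spectral sequences. The degree of the determinant is found from the Hilbert functions of the Koszul homology. Finally, its factors are identified by a length computation and a formula from intersection theory. The extraneous factor was described explicitly, for parametrizations by projective space, in \cite{BCJ09}. The method has since been extended to toric varieties, moving quadrics and coefficient ideals \cite{BDD09,Bot11,BCh21,CW26}. All the later treatments known to us retain local cohomology and spectral sequences.

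\medskip

Our aim is to replace the four steps by one computation. The preimage of the generic line through a point outside the surface is a finite complete intersection. The coordinate along the line acts on the ideal $N$ of the base points in this finite scheme, and we show that the determinant is the characteristic polynomial of this action. Its degree is the dimension of $N$, and its factors correspond to the points of the finite scheme. Beyond basic commutative algebra, the proof uses three textbook facts, stated below as (A), (B) and (C). It uses no result from the literature on implicitization.

\medskip

The setting is that of \cite{BD07}. Over an arbitrary field $\kk$, let
$$\phi:\PP^1\times\PP^1\dashrightarrow\PP^3,\qquad (s:u)\times(t:v)\mapsto(f_1:f_2:f_3:f_4)$$
be given by forms of bidegree $(d,d)$, with $d\geq1$. Our standing hypotheses are that
\begin{itemize}
\item the closed image of $\phi$ is a surface $\Hc$, whose irreducible equation we denote by $F\in\kk[\uT]=\kk[T_1,T_2,T_3,T_4]$;
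\item the base scheme is finite, possibly empty, and is locally defined by three equations.
\end{itemize}
We obtain the theorem of \cite{BD07} with the same hypotheses and the same degree bound. One of its clauses needs a correction: the extraneous factor is not coprime with $F$ when $\Hc$ is a plane and some base point is not a local complete intersection. We prove that this is the only exception, and compute the determinant in that case too.

\medskip

Several ingredients have been used before. Writing an implicit equation as a characteristic polynomial is classical; compare \cite{GV97}. The preimage of a generic line is used in \cite{CPS20} to prove the degree formula, and our count of its length at a base point is the reduction argument of \cite{NR54}. Coordinates in which $F$ is monic appear in the method of moving quadrics \cite{BCD03}. Lemma \ref{acyclic} is a direct check, in an easy case, of the proper sequence criterion of \cite{HSV}. Lemma \ref{bound} is a case of the Cayley--Bacharach theorem \cite{DGO85,EGH96}, and a complete intersection through the base points already serves in \cite{BCJ09} to show that the degree bound is sharp. What is new, to our knowledge, is the computation of the determinant of the complex from this one finite scheme.

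\medskip

Section \ref{line} constructs the linear map and finds its characteristic polynomial. Section \ref{approx} relates it to the approximation complex and proves the theorem. Section \ref{matrix} deduces the matrix representation of $\Hc$ and works out an example.

\section{The generic line}\label{line}

Put $q=X_1X_4-X_2X_3$ and $A=\kk[X_1,X_2,X_3,X_4]/(q)$. The Segre substitution $(X_1,X_2,X_3,X_4)=(st,sv,ut,uv)$ identifies $A_n$ with the forms of bidegree $(n,n)$, and $\Sc=\Proj(A)$ with $\PP^1\times\PP^1$. Each $f_i$ becomes an element $g_i\in A_d$, and $\phi$ becomes a map $\psi:\Sc\dashrightarrow\Hc$ of degree $\deg(\psi)=[\kk(\Sc):\kk(\Hc)]$.

Let $I=(g_1,g_2,g_3,g_4)$ and $\Pc=\Proj(A/I)$. The saturation $I^\sat$ is the ideal of forms vanishing on the scheme $\Pc$, and $\indeg(I^\sat)\leq d$ is the least degree of a non-zero form in it. At a base point $\pp\in\Pc$, let $(\Oc_\pp,\mm_\pp)$ be the local ring of $\Sc$ and $I_\pp\subset\Oc_\pp$ the ideal of $\Pc$. The two multiplicities of $\pp$ are
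$$d_\pp=\dim_\kk\Oc_\pp/I_\pp,\qquad e_\pp=\lim_{r\to\infty}\frac{2}{r^2}\dim_\kk\Oc_\pp/I_\pp^r.$$
We need the following properties of the Hilbert--Samuel multiplicity $e(-)$; see \cite[Theorems 14.13 and 17.11]{Mat}.
\begin{itemize}
\item[(A)] \emph{Let $J\subset J'$ be proper ideals of finite colength in a two-dimensional regular local ring. If $(J')^r=J(J')^{r-1}$ for some $r\geq1$, then $e(J)=e(J')$. If $J$ has two generators, then $e(J)$ is its colength.}
\end{itemize}

Extending $\kk$ commutes with forming $I^\sat$, the ideal $(F)$ of relations among the $g_i$, and the complex of Section \ref{approx}. It preserves $\deg(\psi)$, the sums $\sum d_\pp$ and $\sum e_\pp$, the number of local equations of $\Pc$, and divisibility of polynomials. \emph{In all proofs we therefore take $\kk$ algebraically closed.}

\medskip

Fix a non-zero $\ell\in A_1$ that vanishes at no base point. In local rings, a form $f$ of degree $n$ will stand for $f/\ell^n$. Since $I_\pp/\mm_\pp I_\pp$ has dimension at most $3$, we can choose at each base point a relation
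\begin{equation}\label{relation}
\sum_{i=1}^4\alpha_ig_i=0,\quad \alpha_i\in\Oc_\pp,\qquad\text{with}\quad L_\pp:=\sum_{i=1}^4\alpha_i(\pp)T_i\neq0 .
\end{equation}
The determinant will turn out to be
$$P:=F^{\deg(\psi)}\prod_{\pp\in\Pc}L_\pp^{\,e_\pp-d_\pp}.$$

Call a form in $\kk[\uT]$ \emph{monic} if its value at $(0,0,0,1)$ is $1$. Any finitely many non-zero forms can be made monic by rescaling them after a linear change of coordinates, applied to the $T_i$ and the $g_i$ alike. \emph{We assume that $F$ and all the $L_\pp$ are monic.}

Let $x,y,z$ be indeterminates and $\LL=\kk(x,y)$. A subscript $\LL$ denotes extension of scalars. The generic line through $(0:0:0:1)$ is parametrized by $z\mapsto(x:y:1:z)$. Pulling back its equations, we set
$$a=g_1-xg_3,\qquad b=g_2-yg_3,\qquad Q=A_\LL/(a,b),\qquad W=\Proj(Q).$$

\begin{proposition}\label{charpoly}
The scheme $W$ is finite over $\LL$, and $\ell$ vanishes nowhere on it. Let $\Gamma$ be its ring of functions, $\gamma=g_3/\ell^d\in\Gamma$ and $N=\gamma\Gamma$. There is an element $\tau\in\Gamma$ such that $g_4/\ell^d=\tau\gamma$ and multiplication by $\tau$ on the $\LL$-vector space $N$ has characteristic polynomial $P(x,y,1,z)$.
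\end{proposition}

\begin{proof}
As $F$ is monic and $F(g_1,\ldots,g_4)=0$, a power of $g_4$ lies in $(g_1,g_2,g_3)$. So the points of $W$ where $g_3$ vanishes are exactly the base points.

Every non-zero multiple of $F$ involves $T_4$, so $g_1,g_2,g_3$ are algebraically independent. Hence $x\mapsto g_1/g_3$, $y\mapsto g_2/g_3$ makes $\kk(\Sc)$ a finite extension of $\LL$. Let $R$ be the ring of the affine open set $\{g_3\neq0\}$ of $\Sc$. The open set $\{g_3\neq0\}$ of $W$ has ring
$$R_\LL/(g_1/g_3-x,\ g_2/g_3-y)=R\otimes_{\kk[x,y]}\LL .$$
This localization of $R$ lies between $\LL$ and $\kk(\Sc)$. It is therefore a field, and so equals $\kk(\Sc)$. It follows that $W$ is finite, that $\ell$ vanishes nowhere on it, and that
$$\Gamma=\kk(\Sc)\times\prod_{\pp\in\Pc}\Gamma_\pp,\qquad \Gamma_\pp=\Oc'_\pp/(a,b),$$
where $\Oc'_\pp$ is the local ring of $\Sc_\LL$ at $\pp$. We define $\tau$ on each factor separately.

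On $\kk(\Sc)$ the element $\gamma$ is invertible, and we take $\tau=g_4/g_3$. Then $\LL(\tau)=\kk(\Hc)$, and by Gauss's lemma the minimal polynomial of $\tau$ over $\LL$ is $F(x,y,1,z)$. This factor thus contributes $F(x,y,1,z)^{\deg(\psi)}$.

At a base point we have $\alpha_4(\pp)=1$. So \eqref{relation} shows that $I_\pp=(g_1,g_2,g_3)$, and that $g_4=\tau g_3$ in $\Gamma_\pp$ for
$$\tau=-(\alpha_1x+\alpha_2y+\alpha_3)/\alpha_4 .$$
The ring $\Gamma_\pp$ is Artinian and local with residue field $\LL$, so $\tau-\tau(\pp)$ is nilpotent. This factor thus contributes $z-\tau(\pp)=L_\pp(x,y,1,z)$ to the power
$$\dim_\LL\gamma\Gamma_\pp=\dim_\LL\Gamma_\pp-d_\pp .$$

It remains to see that $\dim_\LL\Gamma_\pp=e_\pp$. The dimension of $I_\pp^r/\mm_\pp I_\pp^r$, a quotient of $I_\pp^r/I_\pp^{r+1}$, grows at most linearly with $r$, while that of the space of ternary forms of degree $r$ grows quadratically. So some non-zero form $\Phi$ over $\kk$, of degree $r\geq1$, satisfies $\Phi(g_1,g_2,g_3)\in\mm_\pp I_\pp^r$. In $\Oc'_\pp$ put $J=(a,b)$ and $J'=(a,b,g_3)=I_\pp\Oc'_\pp$. The module $(J')^r/J(J')^{r-1}$ is generated by $g_3^r$, and in this module
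$$\Phi(g_1,g_2,g_3)=\Phi(x,y,1)\,g_3^r,\qquad\text{with }\Phi(x,y,1)\in\LL^*.$$
By Nakayama's lemma the module is zero, and (A) gives $\dim_\LL\Gamma_\pp=e(J)=e(J')=e_\pp$.
\end{proof}

The proof shows that $e_\pp-d_\pp=\dim_\LL\gamma\Gamma_\pp\geq0$, so $P$ is a monic form. If $e_\pp=d_\pp$, then $I_\pp\Oc'_\pp=(a,b)$, so $I_\pp$ has two generators. With (A) for the converse, we get
\begin{equation}\label{lci}
e_\pp=d_\pp\iff I_\pp\text{ has two generators.}
\end{equation}

\medskip

We now bring in the grading, through Macaulay's theorem on complete intersections; see \cite{EGH96} or \cite[Chapter 21]{Eis}.
\begin{itemize}
\item[(B)] \emph{Four forms of positive degrees $n_1,\ldots,n_4$ in $\LL[X_1,\ldots,X_4]$ which define the empty subscheme of $\PP^3_\LL$ are a regular sequence. The quotient $E$ has dimension $n_1n_2n_3n_4$ over $\LL$ and vanishes above degree $\sigma=\sum(n_i-1)$. The space $E_\sigma$ has dimension one, and the pairings $E_n\times E_{\sigma-n}\to E_\sigma$ are perfect.}
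\end{itemize}
By Proposition \ref{charpoly} this applies to $q,a,b,\ell$, with $E=Q/\ell Q$ and $\sigma=2d-1$. Thus $a,b$ is a regular sequence in $A_\LL$, and $\ell$ is not a zero divisor in $Q$. Since $\Gamma$ is the degree zero part of $Q[1/\ell]$, the map $f\mapsto f/\ell^n$ embeds $Q_n$ in $\Gamma$. \emph{We identify $Q_n$ with its image.} This gives a filtration
\begin{equation}\label{filtration}
Q_0\subset Q_1\subset\cdots\subset Q_{2d-1}=\Gamma
\end{equation}
with associated graded ring $E$. In particular $\dim_\LL\Gamma=2d^2$.

In $\Gamma$ the forms $g_1,g_2,g_3,g_4$ become $x\gamma,y\gamma,\gamma,\tau\gamma$. So $N$ is the ideal of the subscheme $\Pc_\LL\subset W$, and
\begin{equation}\label{degree}
\deg(P)=\dim_\LL N=2d^2-\sum_{\pp\in\Pc}d_\pp .
\end{equation}

\section{The approximation complex}\label{approx}

Let $\varepsilon_1,\ldots,\varepsilon_4$ be the standard basis of $A[\uT]^4$. Its exterior algebra carries two anticommuting Koszul differentials, given by
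$$\partial\varepsilon_j=g_j,\qquad\delta\varepsilon_j=T_j .$$
The \emph{approximation complex} $\Zc_\bullet$ consists of the $\partial$-cycles, with differential $\delta$. Its part $(\Zc_\bullet)_\nu$ consists of the $\partial$-cycles with coefficients in $A_\nu[\uT]$. Since $\partial$ does not involve the $T_j$, each term of $(\Zc_\bullet)_\nu$ is a finite-dimensional $\kk$-vector space tensored with $\kk[\uT]$, and the differentials are matrices of linear forms. A simultaneous linear change of the $T_j$ and the $g_j$ only changes the basis $\varepsilon_j$, so the choice of coordinates in Section \ref{line} is harmless.

Fix $\nu\geq0$, and let $C_\bullet$ be the complex of free $\LL[z]$-modules obtained from $(\Zc_\bullet)_\nu$ by substituting $\uT=(x,y,1,z)$. Writing $B=A_\LL[z]$, graded by the degree in $A$, we see that $C_i$ is the module of $\partial$-cycles in $\bigwedge^iB^4$ with coefficients in $B_\nu$.

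\subsection{Acyclicity on the generic line}

The homology of $C_\bullet$ can be read off after one change of basis.

\begin{lemma}\label{acyclic}
We have $H_i(C_\bullet)=0$ for $i>0$, and $H_0(C_\bullet)$ is isomorphic to the image of $\gamma Q_\nu[z]$ in $\Gamma[z]/(z-\tau)\gamma Q_\nu[z]$.
\end{lemma}

\begin{proof}
Let $K_\bullet\subset\bigwedge B^4$ be the exterior algebra over $B$ on
$$\varepsilon_1-x\varepsilon_3,\qquad\varepsilon_2-y\varepsilon_3,\qquad\varepsilon_4-z\varepsilon_3 .$$
On $K_\bullet$ we have $\delta=0$, while $\partial$ is the Koszul differential of $a$, $b$ and $c:=g_4-zg_3$. Each element of $\bigwedge B^4$ is uniquely $w'+\varepsilon_3\wedge w$ with $w',w\in K_\bullet$, and
$$\delta(w'+\varepsilon_3\wedge w)=w,\qquad
\partial(w'+\varepsilon_3\wedge w)=(\partial w'+g_3w)-\varepsilon_3\wedge\partial w .$$
So the cycles of $C_\bullet$ are the $\partial$-cycles $w\in K_\bullet$ with coefficients in $B_\nu$. Such a $w$ is a boundary of $C_\bullet$ exactly when $g_3w\in\partial K_\bullet$. In other words, multiplication by $g_3$ embeds $H_i(C_\bullet)$ in the Koszul homology $H_i(K_\bullet)$.

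Since $a,b$ is a regular sequence in $B$, the homology of $K_\bullet$ is that of the two-term complex $Q[z]\xrightarrow{\,c\,}Q[z]$. This settles the case $i\geq2$.

In $\Gamma[z]$ the form $c$ becomes $(\tau-z)\gamma$, and the monic polynomial $z-\tau$ is not a zero divisor. So for $w\in Q_n[z]$, the equation $cw=0$ implies $\gamma w=0$, that is, $g_3w=0$. Hence $g_3$ annihilates $H_1(K_\bullet)$, and $H_1(C_\bullet)=0$.

Finally, $H_0(C_\bullet)$ is the image of $g_3Q_\nu[z]$ in $Q_{\nu+d}[z]/cQ_\nu[z]$. As $Q_{\nu+d}\subset\Gamma$, this is the stated module.
\end{proof}

\subsection{The degree bound}

To finish the computation of $H_0(C_\bullet)$ we need to know $\gamma Q_\nu$. This is the only place where the size of $\nu$ matters.

\begin{lemma}\label{bound}
If $\nu\geq\nu_0:=2d-1-\indeg(I^\sat)$, then $\gamma Q_\nu=N$.
\end{lemma}

\begin{proof}
By (B) and \eqref{filtration}, $Q_{2d-2}$ is the kernel of a non-zero linear form $\lambda:\Gamma\to\LL$. Take $0\neq w\in N$, and let $n$ be least with $w\in Q_n$. Then $w$ is represented by a non-zero form of degree $n$ in $A_\LL$ which vanishes on $\Pc_\LL$, so $n\geq\indeg(I^\sat)$. The class of $w$ in $E_n$ is non-zero, so (B) provides
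$$w'\in Q_{2d-1-n}\subset Q_\nu\qquad\text{with}\qquad\lambda(ww')\neq0 .$$
Therefore $w\mapsto\lambda(w\,\cdot\,)$ embeds $N$ in the dual of $Q_\nu$. Since each $w$ is a multiple of $\gamma$, all these linear forms vanish on the kernel of $Q_\nu\to\gamma Q_\nu$. Hence $\dim_\LL N\leq\dim_\LL\gamma Q_\nu$, and the inclusion $\gamma Q_\nu\subset N$ is an equality.
\end{proof}

\subsection{The main result}

Consider a bounded complex of finite free modules over a domain, in degrees $i\geq0$, which is exact over the fraction field. The basis of each term can be split in two so that the block of the $i$-th differential going from the second part to the first is square, with determinant $\Delta_i\neq0$. The \emph{determinant} of the complex is $\Delta_1\Delta_2^{-1}\Delta_3\cdots$. Up to a unit, it is independent of all choices. For this and for the next fact, which follows from the Smith normal form, see \cite[Appendix A]{GKZ}.
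\begin{itemize}
\item[(C)] \emph{Over a principal ideal domain, the determinant of a finite free resolution of a torsion module is, up to a unit, the gcd of the maximal minors of any presentation matrix of that module.}
\end{itemize}

\begin{theorem}\label{main}
Let $\kk$ be any field, and let $\Pc$ be finite and locally defined by three equations. For each $\nu\geq\nu_0=2d-1-\indeg(I^\sat)$, the complex $(\Zc_\bullet)_\nu$ is exact over $\kk(\uT)$, and its determinant $D$, defined up to $\kk^*$, has the following properties.
\begin{enumerate}
\item[(i)] $D$ is a non-zero form in $\kk[\uT]$ of degree $2d^2-\sum_\pp d_\pp$, and does not depend on $\nu$.
\item[(ii)] $D=F^{\deg(\psi)}G$ for a form $G$ of degree $\sum_\pp(e_\pp-d_\pp)$. Over the algebraic closure of $\kk$, $G=\prod_\pp L_\pp^{\,e_\pp-d_\pp}$ up to a constant.
\item[(iii)] $G$ is constant if and only if $\Pc$ is locally a complete intersection.
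\item[(iv)] $G$ is coprime with $F$, except when $\Hc$ is a plane and $\Pc$ is not locally a complete intersection. In that case $G$ is a positive power of $F$, up to a constant.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas \ref{acyclic} and \ref{bound}, $C_\bullet$ is a free resolution of the torsion $\LL[z]$-module
$$N[z]/(z-\tau)N[z].$$
This module is presented by the square matrix of $z-\tau$ on $N[z]$. So (C) and Proposition \ref{charpoly} give
\begin{equation}\label{detC}
\det(C_\bullet)=P(x,y,1,z)\quad\text{up to a factor in }\LL^* .
\end{equation}

The minors of the differentials of $(\Zc_\bullet)_\nu$ are forms, and no non-zero form vanishes at $(x,y,1,z)$. So these differentials have the same ranks as those of $C_\bullet$. Hence $(\Zc_\bullet)_\nu$ is exact over $\kk(\uT)$, its determinant is a quotient $D=D_1/D_2$ of non-zero forms, and the same minors compute $\det(C_\bullet)$.

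So far, any coordinates in which $F$ and the $L_\pp$ are monic would do. Now choose them so that $D_1$ and $D_2$ are monic as well. Then \eqref{detC} reads
$$D_1(x,y,1,z)=\mu\cdot(PD_2)(x,y,1,z),\qquad\mu\in\LL^* .$$
Comparing leading coefficients in $z$ gives $\mu=1$. Comparing degrees in $z$ shows that the forms $D_1$ and $PD_2$ have the same degree. They are therefore equal, and $D=P$.

This proves (ii). Assertion (i) follows from \eqref{degree}, and (iii) from \eqref{lci}. For (iv), an irreducible $F$ of degree at least $2$ divides no product of linear forms. If $F$ is linear, we may use $F(g_1,\ldots,g_4)=0$ as the relation \eqref{relation} at every base point, and then every $L_\pp$ equals $F$.
\end{proof}

In \cite[Theorem 2]{BD07}, coprimality is stated without the exception in (iv). The example below shows that the exception occurs. It cannot occur when the $f_i$ are linearly independent.

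\section{The matrix representation}\label{matrix}

In practice one uses only the matrix $M$ of the first map $(\Zc_1)_\nu\to(\Zc_0)_\nu$. It is obtained in two steps:
\begin{itemize}
\item find a basis of the solutions $(h_1,\ldots,h_4)\in(A_\nu)^4$ of $\sum h_ig_i=0$;
\item for each basis element, write $\sum h_iT_i$ as a column in a basis of $A_\nu$.
\end{itemize}
The properties of $M$ given in \cite{BD07} also follow from our argument.

\begin{corollary}
For $\nu\geq\nu_0$, the gcd of the maximal minors of $M$ is $D$. If $\Pc$ is locally a complete intersection, then $M$ has rank less than $\dim_\kk A_\nu$ exactly at the points of $\Hc$.
\end{corollary}

\begin{proof}
The gcd is a non-zero form $\Delta$, which we make monic along with $F$ and the $L_\pp$. Dehomogenization and localization preserve gcds of forms, so (C) gives $\Delta(x,y,1,z)=P(x,y,1,z)$ up to $\LL^*$. As before, $\Delta=P$. In particular the rank drops on $\Hc$.

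Now let $\Pc$ be locally a complete intersection, and take a point outside $\Hc$. Choose coordinates in which it is $(0:0:0:1)$, so that $F$ can be taken monic. At a base point, $\bigoplus_rI_\pp^r/\mm_\pp I_\pp^r$ is a polynomial ring in two variables. The classes $\bar g_i$ are linear forms in it, and they satisfy $F=0$. So a power of $\bar g_4$, and hence $\bar g_4$ itself, lies in the prime ideal $(\bar g_1,\bar g_2,\bar g_3)$. Thus $L_\pp$ can be chosen monic in these same coordinates.

Lemma \ref{bound} now gives $\tau\gamma Q_\nu\subset N=\gamma Q_\nu$. This says that $g_4A_\nu\subset(g_1,g_2,g_3)$, over $\LL$ and hence over $\kk$. So every element of $A_\nu$ is the entry $h_4$ of a syzygy, which means that $M(0,0,0,1)$ is surjective.
\end{proof}

\subsubsection*{An illustrative example}

Let $d=2$ and $\kappa\in\kk$, and take
$$f_1=s^2v^2,\qquad f_2=u^2t^2,\qquad f_3=s(s+u)tv,\qquad f_4=\kappa\,sutv .$$
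There are two base points. At $s=t=0$ the local ideal is $(s^2,st,t^2)$, with $d_\pp=3$, $e_\pp=4$ and $L_\pp=T_4-\kappa T_3$. At $u=v=0$ it is $(v,u^2)$, with $d_\pp=e_\pp=2$. No non-zero form of bidegree $(1,1)$ vanishes on $\Pc$, so $\nu_0=1$.

The three factors of $\Gamma$ have dimensions $2,4,2$, and the corresponding parts of $N$ have dimensions $2,1,0$. On the first two factors $\tau=\kappa u/(s+u)$. This satisfies $\tau^2=\kappa^2xy$ in the function field and takes the value $\kappa$ at $s=t=0$. Its characteristic polynomial on $N$ is $(z^2-\kappa^2xy)(z-\kappa)$, so
$$D=(T_4^2-\kappa^2T_1T_2)(T_4-\kappa T_3).$$
As a check, for $\nu=1$ and with rows indexed by $uv,sv,ut,st$, one finds
$$M=\begin{pmatrix}
T_4-\kappa T_3&0&0&0&0\\
0&T_4&-\kappa T_2&\kappa T_2&T_3\\
\kappa T_1&-\kappa T_1&T_4&-\kappa T_3&-T_1\\
0&0&0&T_4&-T_1
\end{pmatrix}.$$
Up to sign, its maximal minors are $0$, $T_3D$, $T_1D$, $T_1D$ and $T_4D$.

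For $\kappa\neq0$, the map is birational onto a quadric cone and $G=T_4-\kappa T_3$. For $\kappa=0$, it has degree $2$ onto the plane $T_4=0$, while $D=T_4^3$. In that case all the hypotheses of Theorem \ref{main} hold and $G=F$.

\section{Comments and conclusion}

The proof comes down to one statement: on the generic line, $(\Zc_\bullet)_\nu$ resolves $N[z]/(z-\tau)N[z]$ for $\nu\geq\nu_0$. Two results that are usually proved separately come with it. One is the formula for $G$, the analogue of that of \cite{BCJ09}. The other is the degree formula
$$\deg(\psi)\deg(\Hc)=2d^2-\sum_{\pp\in\Pc}e_\pp,$$
which is a rearrangement of \eqref{degree}.

We close with two remarks on the scope of the argument.
\begin{itemize}
\item The equation $q$ matters only for the numbers in (B). For parametrizations by $\PP^2$, one applies Macaulay's theorem to $a,b,\ell$ in three variables. The same proof then works with $d^2$ in place of $2d^2$, and gives the bound $2d-2-\indeg(I^\sat)$ of \cite{BC05}.
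\item We do not reprove the intermediate results of \cite{BD07}, such as the acyclicity of $\Zc_\bullet$ over $A[\uT]$ or the vanishing of the torsion of the symmetric algebra in degrees $\nu\geq\nu_0$. They have other uses, but neither the determinant nor the matrix representation requires them.
\end{itemize}

\end{document}
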